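\documentclass[12pt]{article} \textheight=24 true cm
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newcommand{\W}{\mathcal{W}}
\begin{document}
\begin{center}
{\Large\bf Thermodynamical stability of the Variable Chaplygin gas with arbitrary coefficients and arbitrary entropy}\\[10mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The thermodynamical stability problem is solved for the equation of state $P=A(V)\rho-B(V)/\rho^{\alpha}$, where $\alpha>0$ and $A$ and $B>0$ are arbitrary functions of the volume. No trial form of the entropy is assumed. A stable entropy exists if and only if two explicit functions of $V$ are convex and a third is bounded. All stable entropies are found, and exact criteria are given for the third law and for causality. For constant $A\geq0$ and $B=B_0V^{-n/3}$ the stable range consists of $n\leq 0$ and a second, non-accelerating window $3(1+\alpha)\leq n<3(1+\alpha)(1+A)$. The entropy used in the literature for this model is shown to be unstable for every $A>0$. For constant $A$, a stable and causal gas which reaches negative pressure must end in a de Sitter phase, and this excludes every constant $n\neq0$. A running index $n(V)=-3\,d\ln B/d\ln V$ is allowed, and it obeys a sharp two-sided bound. An explicit gas with $n(V)>0$ at all volumes is strictly stable and causal, obeys the third law, and evolves from radiation to a cosmological constant.
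\end{abstract}

KEYWORDS : cosmology; Chaplygin gas; thermodynamics

PACS : 05.70.Ce; 98.80.Es; 98.80.-k

\section*{1. Introduction}

Supernova observations show that the cosmic expansion is speeding up~\cite{riess}. The Chaplygin gas~\cite{kamen,bento} accounts for this with a single fluid, which acts first as dark matter and later as dark energy. Many of its variants are contained in the equation of state
\begin{equation}\label{eos}
P=A(V)\,\rho-\frac{B(V)}{\rho^{\alpha}},\qquad \alpha>0,\quad B>0 .
\end{equation}
The volume $V$ is that of a fixed amount of fluid, and it grows as the cube of the scale factor. The Variable Chaplygin gas (VCG) of Guo and Zhang~\cite{guo} has $A=0$, $\alpha=1$ and $B=B_0V^{-n/3}$. Its modified version~\cite{deb} has a constant $A$ and a general $\alpha$, and in~\cite{chak} the coefficient $A$ is a power of the volume as well.

Santos \emph{et al}~\cite{santos1,santos2} examined the thermodynamical stability for constant $A$ and $B$. Panigrahi~\cite{pan} treated the VCG. He found $(\partial P/\partial V)_S<0$ at all volumes for $n\leq0$, and he verified $c_V>0$ and the third law for one entropy function suggested by dimensional analysis. Panigrahi and Chatterjee extended this to constant $A>0$~\cite{pc1} and to general $\alpha$~\cite{pc2}, and added the condition $(\partial P/\partial V)_T<0$, which in~\cite{pc1} was checked graphically. They concluded that $n$ must be negative, and noted that the squared velocity of sound is then negative at late times. Most recently Panigrahi, Kanjilal and Ray~\cite{pkr} studied a viscous model whose effective pressure is again (\ref{eos}), with $A=-\sqrt3\,\xi_0$, and reported stability for $n<0$ and $\xi_0<0$.

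These works are restricted to a power law for $B$. Moreover, equation (\ref{eos}) fixes the adiabats but not the entropy carried by each of them. The success or failure of one trial entropy therefore does not tell us which properties belong to the gas itself. In the present work $A(V)$, $B(V)$ and the entropy are all left free. We obtain a necessary and sufficient condition for stability together with all stable entropies (Result 1), and the corresponding criterion for the third law (Result 2). For constant $A$ the answer is in closed form (Result 3), and it corrects the stability claim of~\cite{pc1}. We also determine which stable gases are causal (Results 4 and 5).

The abstract problem of labelling a family of convex curves so as to obtain a concave function goes back to de Finetti and Fenchel~\cite{fin,fen,kannai}. The existence of a least concave labelling is due to Debreu~\cite{debreu}. The use of a supremum in (\ref{sig}) below and the idea of an extremal entropy are taken from that theory. What is new is the explicit solution for the family (\ref{eos}) and its physical consequences. Section 2 contains the derivations, which are self-contained, and section 3 a short discussion.

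\section*{2. Formalism}

Let $A$ and $B$ be continuously differentiable on $0<V<\infty$, with $V$ measured in some fixed unit. We put $m=1+\alpha$ and $\rho=U/V$, where $U$ is the internal energy, and define
\begin{equation}\label{h}
h(V)=\exp\left[-\int_1^V A(v)\frac{dv}{v}\right].
\end{equation}
The relation $(\partial U/\partial V)_S=-P$ then reads
\begin{equation}
\left(\frac{\partial}{\partial V}\frac{U^m}{h^m}\right)_S=mBV^{\alpha}h^{-m}.
\end{equation}
An adiabat with $U>0$ at all volumes exists if and only if the right hand side is integrable at $V=0$. We assume this, since otherwise no state can be followed through the whole expansion. Let
\begin{equation}\label{g}
g=hR^{1/m},\qquad R(V)=c_0+m\int_0^V B\,v^{\alpha}h^{-m}\,dv,\qquad c_0\geq0,
\end{equation}
be the adiabat which bounds the energy from below. We call it the \emph{cold curve}. The states of the gas are all pairs $(U,V)$ with $U>g(V)$. The choice $c_0=0$ gives the largest state space and is the one made in~\cite{pan,pc1,pc2}, but we allow any $c_0\geq0$. The adiabats of the gas are
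\begin{equation}\label{U}
U=\left[f^mh(V)^m+g(V)^m\right]^{1/m},\qquad 0<f<\infty .
\end{equation}
The integration constant of the earlier papers is $c=c_0+f^m$. Since $U\approx fh$ for large $f$, we call $h$ the \emph{hot curve}.

An \emph{entropy} is any twice continuously differentiable function $S(f)$ with $S'>0$, so that $T=(\partial U/\partial S)_V$ is positive. We call it \emph{stable} if $U(S,V)$ is convex, that is, if its Hessian is positive semidefinite at every state. We call it \emph{strictly stable} if the Hessian is positive definite. With subscripts for partial derivatives,
\begin{equation}\label{resp}
c_V=\frac{T}{U_{SS}},\quad
\left(\frac{\partial P}{\partial V}\right)_S=-U_{VV},\quad
\left(\frac{\partial P}{\partial V}\right)_T=-\frac{U_{SS}U_{VV}-U_{SV}^2}{U_{SS}} .
\end{equation}
Strict stability is thus the usual requirement~\cite{landau} that $c_V$ be positive and both derivatives of $P$ be negative. The gas is called stable if it has a stable entropy.\\

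\textbf{(a) Pressure and equation of state:}\\

On the cold curve the density is $\rho_0=g/V$ and the ratio of pressure to density is $w_0=-Vg'/g$. We shall need the following functions of $V$ alone:
\begin{equation}\label{k}
\begin{gathered}
\Delta=A-w_0=\frac{B}{\rho_0^{m}}>0,\\
k_h=\frac{V^2h''}{h}=A(1+A)-VA',\qquad k_g=\frac{V^2g''}{g}=w_0(1+w_0)-Vw_0' .
\end{gathered}
\end{equation}
We also introduce the weights
\begin{equation}\label{xy}
x=\frac{f^m}{f^m+R},\qquad y=1-x=\frac{R}{f^m+R}.
\end{equation}
At any fixed volume $y$ takes every value in $(0,1)$. Since $VR'/R=m\Delta$,
\begin{equation}\label{dy}
V\partial_Vy=mxy\Delta,\qquad f\partial_fy=-mxy .
\end{equation}
Differentiating (\ref{U}) we get the effective equation of state
\begin{equation}\label{W}
\W=\frac{P}{\rho}=-\frac{VU_V}{U}=xA+yw_0=A-y\Delta .
\end{equation}
A flat universe filled with the gas has deceleration parameter $q=\frac12(1+3\W)$, so acceleration requires states of negative pressure.

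Next we use $V^2U_{VV}/U=\W(1+\W)-V\partial_V\W$ and $\W^2=xA^2+yw_0^2-xy\Delta^2$. With (\ref{k}) and (\ref{dy}) they give
\begin{equation}\label{kk}
k\equiv-\frac{V}{\rho}\left(\frac{\partial P}{\partial V}\right)_S=\frac{V^2U_{VV}}{U}=xk_h+yk_g+\alpha xy\Delta^2 .
\end{equation}
Neither (\ref{W}) nor (\ref{kk}) depends on the choice of entropy.\\

\textbf{(b) Stability:}\\

From (\ref{U}), (\ref{dy}) and (\ref{W}) the remaining derivatives are
\begin{equation}\label{Uf}
fU_f=xU,\qquad f^2U_{ff}=\alpha xyU,\qquad fVU_{fV}=-x(A+\alpha y\Delta)U .
\end{equation}
The entropy enters the stability conditions only through
\begin{equation}
\sigma(f)=-\frac{fS''(f)}{S'(f)} .
\end{equation}
Indeed the chain rule gives $U_{SS}=xU(\sigma+\alpha y)/(fS')^2$ and $U_{SV}=U_{fV}/S'$. We multiply the first row and column of the Hessian by $fS'$, multiply the second row and column by $V$, and divide by $xU$. These operations preserve the signature and give
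\begin{equation}\label{M}
\mathcal M=\begin{pmatrix}\sigma+\alpha y&-(A+\alpha y\Delta)\\ -(A+\alpha y\Delta)&K\end{pmatrix},
\qquad K=k_h+\frac yx\,k_g+\alpha y\Delta^2 .
\end{equation}

Stability requires $k\geq0$. Letting $y\to0$ and $y\to1$ in (\ref{kk}) at fixed $V$, we find the necessary conditions
\begin{equation}\label{C1}
k_h\geq0,\qquad k_g\geq0\qquad\mbox{for all }V .
\end{equation}
Suppose that they hold. Then $K>0$, and $\mathcal M$ is positive semidefinite exactly when $\det\mathcal M\geq0$. An entropy is therefore stable if and only if, for every $f$,
\begin{equation}\label{sig}
\sigma(f)\geq\sigma_*(f)\equiv\sup_{V>0}\left(Q^2-\alpha y\right),\qquad Q=\frac{A+\alpha y\Delta}{\sqrt K}.
\end{equation}

It remains to decide when (\ref{sig}) can be satisfied. Since $(\alpha y\Delta)^2\leq\alpha K$, the quantities $Q$ and $A/\sqrt K$ differ by at most $\sqrt\alpha$. So $\sigma_*(f)$ is finite exactly when $A^2/K$ is bounded along the adiabat $f$. Further, (\ref{dy}) and (\ref{C1}) give $|f\partial_fK|\leq mK$. The ratio $K(f,V)/K(1,V)$ thus lies between $f^{m}$ and $f^{-m}$ at every volume, and it is enough to test $f=1$. Hence $\sigma_*$ is finite for all $f$ if
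\begin{equation}\label{C2}
\sup_{V>0}\ \frac{A^2}{k_h+Rk_g+\alpha\Delta^2R/(1+R)}<\infty ,
\end{equation}
and it is infinite for all $f$ otherwise.

When (\ref{C2}) holds, $Q$ is bounded uniformly in $V$ for $f$ in any compact subinterval of $(0,\infty)$. The same estimates give $|f\partial_fQ|\leq m\sqrt\alpha+\frac m2|Q|$. Thus $Q^2-\alpha y$ is locally Lipschitz in $f$, uniformly in $V$, and its supremum $\sigma_*$ is continuous. Consequently
\begin{equation}\label{Sstar}
S_*(f)=\int_1^f\exp\left[-\int_1^s\sigma_*(t)\frac{dt}{t}\right]ds
\end{equation}
is an entropy, and it is stable because it has $\sigma=\sigma_*$. Any other entropy can be written as $S=\varphi(S_*)$ with $\varphi'>0$, and then $\sigma=\sigma_*-fS_*'\,\varphi''/\varphi'$. Comparing with (\ref{sig}) we arrive at the main result.\\

\noindent\textbf{Result 1.} \emph{The gas (\ref{eos}) is stable if and only if its hot and cold curves are convex and (\ref{C2}) holds. The stable entropies are then exactly the functions $S=\varphi(S_*)$ with $\varphi'>0$ and $\varphi''\leq0$. All those with $\varphi''<0$ are strictly stable.}\\

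The test involves only functions of one variable, which are obtained from $A$ and $B$ by the quadratures (\ref{h}) and (\ref{g}).\\

\textbf{(c) Third law:}\\

We say that the third law holds if, as the cold curve is approached at fixed $V$, the temperature tends to zero and the entropy tends to a finite limit. This limit is independent of $V$ and may be set to zero.

A concave $\varphi$ satisfies $\varphi(S_*)\leq\varphi(0)+\varphi'(0)S_*$. So if $S_*\to-\infty$ as $f\to0$, every stable entropy is unbounded below. Suppose instead that $S_*(0^+)$ is finite, and put $\Sigma=S_*-S_*(0^+)$. By convexity the temperature $T_*$ belonging to $S_*$ is nondecreasing in $f$, so it stays bounded as $f\to0$. The entropy $S=\sqrt\Sigma$ is strictly stable, and both $S$ and its temperature $2\sqrt\Sigma\,T_*$ tend to zero. The entropy $S=\ln\Sigma$ is also strictly stable, but it is unbounded below.\\

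\noindent\textbf{Result 2.} \emph{A stable gas has a stable entropy obeying the third law if and only if $S_*(0^+)$ is finite, and this entropy can be chosen strictly stable. Every stable gas also has a strictly stable entropy which violates the third law.}\\

\textbf{(d) Constant $A$:}\\

Here $h=V^{-A}$ and $k_h=A(1+A)$, so (\ref{C1}) excludes $-1<A<0$. Let $g$ be convex. For $A>0$ or $A<-1$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(A+\alpha y\Delta)^2\leq\left(\frac{A^2}{k_h}+\alpha y\right)\left(k_h+\alpha y\Delta^2\right)\leq\left(\frac{A}{1+A}+\alpha y\right)K ,
\end{equation}
and the first inequality is strict unless $\Delta=1+A$. For $A=0$ the outer inequality follows directly from $K\geq\alpha y\Delta^2$. In all these cases the gas is stable, with $\sigma_*\leq A/(1+A)$.

For the converse, let $U(S,V)$ be convex. Then so is $\lambda^AU(S,\lambda V)$ for each $\lambda>0$, and so is the pointwise limit
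\begin{equation}
\lim_{\lambda\to0}\lambda^AU(S,\lambda V)=F(S)\,V^{-A},\qquad F=(f^m+c_0)^{1/m}.
\end{equation}
The Hessian of this limit gives
\begin{equation}
F_{SS}\geq0,\qquad A(1+A)FF_{SS}\geq A^2F_S^2 .
\end{equation}
Since $F_S>0$, this is impossible for $A=-1$. In the other cases, if $c_0=0$, we have $F=f$ and $FF_{SS}/F_S^2=\sigma$. Then every stable entropy has $\sigma\geq A/(1+A)$, so that $\sigma_*=A/(1+A)$.\\

\noindent\textbf{Result 3.} \emph{For constant $A$ and arbitrary $B(V)$, the gas is stable if and only if $g$ is convex and either $A\geq0$ or $A<-1$. Every entropy which is a concave function of}
\begin{equation}\label{Sconst}
(1+A)\,f^{1/(1+A)}
\end{equation}
\emph{is then stable. For $c_0=0$ there are no others, and the third law can be satisfied if and only if $A\geq0$.}\\

We now apply this to $B=B_0V^{-n/3}$. Put
\begin{equation}
b=1-\frac{n}{3m},\qquad N=m(A+b).
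\end{equation}
The integral in (\ref{g}) converges exactly when $N>0$, and then
\begin{equation}
g^m=c_0V^{-mA}+\frac{mB_0}{N}V^{mb}.
\end{equation}
For $c_0=0$ we have $w_0=-b$, $\Delta=A+b$ and $k_g=b(b-1)$. Three conclusions follow.

i) Let $A\geq0$. If $b\geq1$ or $b\leq0$, then (\ref{kk}) shows that all adiabats are convex, so $g$ is convex for every $c_0$. If $0<b<1$, then $g\to\infty$ and $g/V\to0$ at large volume, which is impossible for a convex function. So the gas is stable if and only if
\begin{equation}\label{window}
n\leq0\qquad\mbox{or}\qquad 3(1+\alpha)\leq n<3(1+\alpha)(1+A).
\end{equation}
The second window is empty for $A=0$. Within it $\W>0$, so it gives no acceleration.

ii) The entropy chosen in~\cite{pan,pc1,pc2} is $c\propto S^{1+\alpha}$, that is $S\propto f$ and $\sigma=0$. For $A=0$ this is precisely the extremal entropy. For every $A>0$ it violates $\sigma\geq A/(1+A)$. Explicitly, (\ref{M}) gives
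\begin{equation}\label{det}
\det\mathcal M=\alpha b(b-1)\frac{y^2}{1-y}-A^2-\alpha A(A+2b-1)\,y ,
\end{equation}
which tends to $-A^2$ as $y\to0$. Since $U_{SS}>0$, equation (\ref{resp}) gives $(\partial P/\partial V)_T>0$ for small $y$, contrary to the conclusion of~\cite{pc1}. Such states occur on the early part of every adiabat. They also occur at any fixed volume when $S$ is large, so a minimum volume does not remove them. For $n=0$ the determinant is negative at every state. By (\ref{Sconst}), a power law $c\propto S^{\gamma}$ is stable in the range (\ref{window}) if and only if
\begin{equation}\label{gam}
\gamma\geq(1+\alpha)(1+A).
\end{equation}
For $n=0$, equality gives $(\partial P/\partial V)_T=0$, which is the case considered in~\cite{santos2}.

iii) For $A=-1$ and $n<0$, both curves are convex and $(\partial P/\partial V)_S<0$ at every state. Nevertheless no stable entropy exists. So condition (\ref{C2}) cannot be dropped from Result 1.\\

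\textbf{(e) Variable $A$:}\\

Result 1 also yields a sufficient test which can be read off from the coefficients. Let $c_0=0$ and $\nu=1/V$. Since $g''=\nu^3\,d^2\rho_0/d\nu^2$, the cold curve is convex exactly when $\rho_0$ is convex in $\nu$. Equation (\ref{g}) can be written as
\begin{equation}\label{rho0}
\rho_0^m=m\int_0^1t^{\alpha}B(tV)\exp\left[-m\int_t^1A(sV)\frac{ds}{s}\right]dt .
\end{equation}
Suppose that $A$ is nonnegative and concave in $\nu$, and that $\ln B$ is convex in $\nu$. The integrand is then log-convex in $\nu$. By H\"older's inequality so is the integral, and therefore $\rho_0$ is convex. Also, a nonnegative concave function on a half-line is nondecreasing, so $VA'\leq0$ and $k_h\geq A^2$. This gives both (\ref{C1}) and (\ref{C2}). Hence \emph{the gas is stable whenever $A\geq0$ is concave and $\ln B$ is convex as functions of $1/V$.}

As an example take the form used in~\cite{chak}, $A=A_0V^{-r}$ with $A_0,r>0$ and $B=B_0V^{-n/3}$. The test shows that it is stable for $r\leq1$ and $n\leq0$. For $n=0$ the bound on $r$ is exact. In that case
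\begin{equation}
\frac{\rho_0^m}{B_0}=m\int_0^1t^{\alpha}\exp\left[-\frac{mA_0\nu^r}{r}\left(t^{-r}-1\right)\right]dt ,
\end{equation}
which decreases strictly with $\nu$ from the value 1. If $r>1$, choose $\delta\leq1$ with $1<r\delta<m$. The inequality $1-e^{-z}\leq z^{\delta}$ gives $1-\rho_0^m/B_0=O(\nu^{r\delta})$. So $\rho_0$ has zero slope at $\nu=0$ and then decreases, and it cannot be convex.

For $n>0$ there is a general obstruction. If $A\geq0$ and $B\to0$ at large volume, then $V(\rho_0^m)'\leq-m\rho_0^m+mB$ forces $g/V\to0$. A convex $g$ then has $g'\leq0$, so $w_0\geq0$. By (\ref{W}) a stable gas of this kind never has negative pressure.\\

\textbf{(f) Velocity of sound:}\\

Along an adiabat $V\partial_V\rho=-(1+\W)\rho$, so that
\begin{equation}\label{vs}
v_s^2=\left(\frac{\partial P}{\partial\rho}\right)_S=\frac{k}{1+\W}.
\end{equation}
We call a stable gas \emph{causal} if $0\leq v_s^2\leq1$ at every state. Since $k>0$ by (\ref{kk}) and (\ref{C1}), this means $k\leq1+\W$. Put $\ell_h=1+A-k_h$ and $\ell_g=1+w_0-k_g$. Then
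\begin{equation}\label{ell}
1+\W-k=x\ell_h+y\ell_g-\alpha xy\Delta^2 .
\end{equation}
The limits $y\to0$ and $y\to1$ require $\ell_h,\ell_g\geq0$. In that case the infimum of $\ell_h/y+\ell_g/x$ over $0<y<1$ is $(\sqrt{\ell_h}+\sqrt{\ell_g})^2$, and we obtain the following criterion.\\

\noindent\textbf{Result 4.} \emph{A stable gas (\ref{eos}) is causal if and only if, for all $V$,}
\begin{equation}\label{C3}
\ell_h\geq0,\qquad\ell_g\geq0,\qquad\sqrt\alpha\,\Delta\leq\sqrt{\ell_h}+\sqrt{\ell_g}.
\end{equation}

Now let $A$ be constant, and let the gas be stable and causal with $P<0$ at some state. Here $\ell_h=1-A^2$, so Result 3 leaves $0\leq A\leq1$. By (\ref{W}) we have $w_0<0$, that is $g'>0$, at some volume. The function $u=g-Vg'=(k_g+\ell_g)\,g$ is nonnegative and has $u'=-Vg''\leq0$, so it is bounded at large volume. From $\rho_0'=-u/V^2$ and $g'=\rho_0-u/V$ we see that both $\rho_0$ and $g'$ equal $\rho_\Lambda+O(1/V)$ for some constant $\rho_\Lambda$. This constant is positive, because $g'$ is nondecreasing and is positive somewhere. Therefore $w_0\to-1$, and
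\begin{equation}\label{Blim}
B=(A\rho_0+g')\,\rho_0^{\alpha}=(1+A)\rho_\Lambda^{m}+O(1/V).
\end{equation}
As $h/g\to0$, every adiabat has $\rho\to\rho_\Lambda$ and $\W\to-1$.

Since $0\leq\ell_g\leq1+w_0\to0$ and $\Delta\to1+A$, the last inequality in (\ref{C3}) gives $\alpha(1+A)^2\leq1-A^2$. Conversely, suppose that this inequality holds, that $A\geq0$, and that $k_g,\ell_g\geq0$. Then $w_0\geq-1$, so $\Delta\leq1+A$, and (\ref{C3}) holds at every volume.\\

\noindent\textbf{Result 5.} \emph{Let $A$ be constant and let the pressure be negative at some state. The gas is stable and causal if and only if}
\begin{equation}\label{C4}
A\geq0,\qquad A+\alpha(1+A)\leq1,\qquad 0\leq V^2g''\leq g-Vg'\quad\mbox{\emph{for all }}V.
\end{equation}
\emph{In that case $B$ tends to a positive constant as in (\ref{Blim}), and every adiabat ends in a de Sitter phase.}\\

In particular no power law with $n\neq0$ is stable, causal and accelerating. For the VCG with $n<0$ and $c_0=0$, expression (\ref{ell}) equals $1-b^2(1-x^2)$. Sound therefore becomes superluminal at $\W=-b+\sqrt{b^2-1}$. For the value $n=-3.4$ adopted in~\cite{pan} this is $\W\approx-0.36$, just after the flip at $\W=-\frac13$.

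A variable $B$ is still allowed if its index runs. Define $n(V)=-3VB'/B$. Differentiating $B=(A\rho-P)\rho^{\alpha}$ along an adiabat we get
\begin{equation}\label{n}
n(V)=3(1+\W)\left[\alpha+\frac{A-v_s^2}{A-\W}\right].
\end{equation}
So at every state of a stable and causal gas with constant $A$,
\begin{equation}\label{bound}
3(1+\W)\left[\alpha-\frac{1-A}{A-\W}\right]\leq n(V)<3(1+\W)\left[\alpha+\frac{A}{A-\W}\right].
\end{equation}

This bound uses only one state. We now show that imposing stability, causality and the third law on all the other states does not narrow it. Fix $A$ and $\alpha$ as in (\ref{C4}), a volume $V_1$, a value $\W_1\in(-1,0)$, and any $n_1$ strictly between the corresponding bounds. By continuity there are $w_1\in(-1,\W_1)$ and $s\in(0,1)$ such that the right hand side of (\ref{n}) equals $n_1$ at $\W=w_1$, $v_s^2=s$. Take a smooth function $\chi:[-1,0]\to[0,1]$ with $\chi(w_1)=s$ and $\chi(0)=0$, and solve
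\begin{equation}
Vw_0'=-(1+w_0)\left[\chi(w_0)-w_0\right],\qquad w_0(V_1)=w_1 .
\end{equation}
As $-1$ and $0$ are fixed points, the solution exists for all $V$ and stays between them. Define $g>0$ by $Vg'/g=-w_0$ and put $B=(A-w_0)(g/V)^m>0$. Then $g$ is an adiabat of (\ref{eos}), and we take it as the cold curve. By (\ref{k}) we have $k_g=(1+w_0)\chi(w_0)$, so (\ref{C4}) holds. The third law can be satisfied because $\sigma_*\leq A/(1+A)<1$. Equation (\ref{n}), applied on the cold curve, gives $n(V_1)=n_1$. Finally, by (\ref{W}) some state at the volume $V_1$ has $\W=\W_1$. Thus \emph{both ends of (\ref{bound}) are sharp for $-1<\W<0$.}

For $A=0$ and $\alpha=1$ the bound reads
\begin{equation}\label{bound1}
-\frac{3(1+\W)^2}{|\W|}\leq n(V)<3(1+\W).
\end{equation}
At $\W=-0.7$, for example, the index lies between about $-0.39$ and $0.9$.\\

\textbf{(g) Thermal equation of state:}\\

Put $\tau(S)=df/dS$. From (\ref{Uf}) and (\ref{W}) the temperature and the thermal equation of state are
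\begin{equation}\label{T}
T=\tau(S)\,h(V)\,x^{\alpha/m},\qquad
\W=w_0+\Delta\left[\frac{T}{\tau(S)\,h(V)}\right]^{m/\alpha}.
\end{equation}
For $A=0$, $c_0=0$ and convex $g$, Result 3 says that the entropy is stable exactly when $\tau(S)$ is nondecreasing. The relation $\W=(-1+\frac n6)(1-T^2/\tau^2)$ of~\cite{pan}, with its maximum temperature $\tau$, is the borderline case of constant $\tau$. The choice $f=S^2$ is strictly stable and obeys the third law, but it has no maximum temperature.

We close with a gas which meets all the requirements. Take $A=\frac13$, $0<\alpha\leq\frac12$ and $g=M+\rho_\Lambda V$, where $M$ and $\rho_\Lambda$ are positive constants. This corresponds to $c_0=0$ and
\begin{equation}\label{exB}
B(V)=\frac13\left(4\rho_\Lambda+\frac MV\right)\left(\rho_\Lambda+\frac MV\right)^{\alpha},
\end{equation}
so $n(V)>0$ at every volume. With $f=\kappa S^{4/3}$, $\kappa>0$, equation (\ref{U}) becomes
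\begin{equation}\label{ex}
\rho=\left\{\left[\kappa\left(\frac SV\right)^{4/3}\right]^{1+\alpha}+\left(\frac MV+\rho_\Lambda\right)^{1+\alpha}\right\}^{\frac1{1+\alpha}} .
\end{equation}
Here $\sigma=A/(1+A)$ and $\Delta<1+A$, so (\ref{CS}) is strict and the entropy is strictly stable. The gas is causal by (\ref{C4}), and it obeys the third law by (\ref{T}). At small volume it is radiation, with $\rho\propto T^4$. For small enough $S$ it passes through a dust era with $\rho\approx M/V$, and it ends with $\rho\to\rho_\Lambda$.

The same cold curve works for $P=-B/\rho$, now with $c_0=M^2$. It gives $B=\rho_\Lambda(\rho_\Lambda+M/V)$ and $n(V)=3M/(M+\rho_\Lambda V)>0$. With $f=S^2$ this gas is strictly stable and causal, and it obeys the third law. For $A=0$ the rest energy $g(0^+)>0$ is essential. If $g(0^+)=0$, convexity gives $g-Vg'\leq0$, and (\ref{C4}) then forces $g\propto V$ and a constant $B$.

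\section*{3. Discussion}

We have determined when the gas $P=A(V)\rho-B(V)/\rho^{\alpha}$ is thermodynamically stable, without assuming a form for its coefficients or for its entropy. The conclusions are as follows.\\

(i) Stability is equivalent to the convexity of the hot and cold curves together with the bound (\ref{C2}). The stable entropies are the increasing concave functions of the single entropy (\ref{Sstar}).\\

(ii) The third law can be imposed exactly when this extremal entropy is bounded below. It never follows from the equation of state and stability alone. The maximum temperature found earlier for the VCG is likewise a property of the entropy chosen there.\\

(iii) For a power law $B$ and constant $A\geq0$ the exact stable range is (\ref{window}). This confirms $n\leq0$ for accelerating models. However, the entropy $c\propto S^{1+\alpha}$ is isothermally unstable whenever $A>0$, and the smallest admissible exponent is $(1+\alpha)(1+A)$.\\

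(iv) Causality is decided by (\ref{C3}), which reduces to (\ref{C4}) for accelerating models with constant $A$. For these models stability and causality together lead to a de Sitter future and exclude a phantom one.\\

(v) Stability does not require a negative index once the index is allowed to run. For causal models the sign condition is replaced by the sharp bound (\ref{bound}), and (\ref{ex}) is an explicit model whose index is positive throughout the evolution.\\

(vi) These statements concern $\alpha>0$, $B>0$ and all states above the cold curve. A model intended only for a bounded range of volumes or energies is subject to weaker conditions. We have not compared the running-index models with observations, and published fits which assume a constant $n$ do not apply to them directly.

\end{document}
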